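\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vi}{\varphi}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Complex Scaling Approach to the Exceptional Masses of the Feynman Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Scaling Brownian motion by a complex factor relates the Feynman integral to a Wiener integral with a bounded integrand. In 1964 Nelson used this to define the Feynman integral for arbitrarily singular potentials, but only for almost every value of the mass. Our main purpose is to decide whether exceptional masses exist. For $d\ge2$ we prove that a set of positive masses is the exceptional set of some potential on $\R^d$ if and only if it is a $G_{\delta\si}$ set of Lebesgue measure zero. The proof places local time interactions on shrinking circles, so that the complex mass becomes the spectral parameter of a Stieltjes string. Exceptional masses also occur for smooth potentials, in every dimension. Finally we construct a non-negative integrable potential on $\R^3$ for which Feynman's time slicing diverges at every time $t\ne0$. Hence the unitary Trotter product formula is false for form sums.
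\end{abstract}

\section{Introduction}

A quantum particle of mass $m$ in a real potential $V$ on $\R^d$ obeys, with $\hbar=1$, the equation
\[ \partial_tu=\frac{i}{2m}\Delta u-iVu . \]
Feynman's solution is a sum over paths, and there is no measure behind this sum. One classical remedy, due to Cameron \cite{Cam60}, Nelson \cite{Nel64} and Doss \cite{Doss80}, is to scale a standard Brownian motion $B$ by a complex factor and to write
\begin{equation}\label{FK}
U_m(t)f(x)=\E\left[\exp\left(-i\int_0^tV\big(x+\sqrt{i/m}\,B_s\big)\,ds\right)f\big(x+\sqrt{i/m}\,B_t\big)\right].
\end{equation}
For $m>0$ this expression is informal unless $V$ and $f$ are analytic. For $m$ on the positive imaginary axis it is an ordinary Wiener integral, and the exponential has modulus one however singular $V$ may be. Nelson assumed only that $V$ is continuous outside a closed set of capacity zero. He proved that (\ref{FK}) continues analytically to $\Im m>0$ and that
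\begin{equation}\label{limit}
\lim_{\ep\downarrow0}U_{m+i\ep}(t)
\end{equation}
exists for \emph{almost every} real $m$. This limit is the analytic-in-mass Feynman integral. It is also the vanishing viscosity limit of the Schr\"odinger equation. It selects a dynamics even for potentials such as $-|x|^{-4}$, which have no distinguished self-adjoint Hamiltonian.

The null set of excluded masses comes from Fatou's theorem, so the result says nothing about any given particle. Nelson left open whether the restriction can be removed. For later work on this integral we refer to \cite{CS68,Kat78a} and to \cite[Chapter 13]{JL00}. To our knowledge no potential with an exceptional mass has been found, and no general theorem excludes one.

A similar gap affects the second classical definition, by time slicing. With $2m=1$ it asks for the limit of
\begin{equation}\label{slice}
T_n(t)=\big(e^{it\Delta/n}e^{-itV/n}\big)^n .
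\end{equation}
Let $V\ge0$. If $V\in L^2_{\rm loc}$, then $-\Delta+V$ is essentially self-adjoint and (\ref{slice}) converges by Trotter's theorem, see \cite{Nel64,JL00}. If only $V\in L^1_{\rm loc}$, the Hamiltonian $H$ is a form sum, and Kato \cite{Kat78b} proved convergence for $\Im t<0$. For real $t$ the strongest general result we know is that of Exner, Neidhardt and Zagrebnov \cite{ENZ11}: $T_n(t)f\to e^{-itH}f$ in $L^2_{\rm loc}(dt;L^2)$. Convergence at a fixed real time is a long-standing question, even for abstract pairs of non-negative operators, see \cite[Chapter 11]{JL00} and \cite{ENZ11}.

Complex scaling, the setting of the first problem, is also used in the work of Grothaus, Riemann and Suryawan \cite{GRS14} on electrons in random media. There complex scaling turns a Dirac delta interaction into the exponential of a complex number times a local time. This exponential is bounded by one, and the bound controls the approximation of the delta function by bumps. A similar exponential arises heuristically for delta interactions on circles in the plane. If $X$ is a planar Brownian motion, then $-\log|X|$ is a time change of a linear Brownian motion. For
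\[ V(x)=-|x|^{-2}\,w(-\log|x|),\qquad w\approx\sum_n\mu_n\delta_{s_n}, \]
the exponential in (\ref{FK}) thus becomes approximately $\exp(m\sum_n\mu_nL^{s_n})$, where $L^s$ is the local time at level $s$. The mass has turned into the complex coefficient of a sum of local times. Equivalently, $2m$ is the spectral parameter of a string with point masses $\mu_n$ at the points $s_n$. The spectral measure of such a string can be prescribed, and this lets us prescribe the behaviour of (\ref{limit}).

We obtain the following results. For $d\ge2$ the sets of exceptional masses are exactly the $G_{\delta\si}$ null sets (Theorem \ref{main}). Thus Nelson's theorem cannot be improved at all. Up to a null set, the set of masses for which the Feynman evolution is unitary is arbitrary (Corollary \ref{unitary}). In every dimension each given mass is exceptional for some smooth potential (Theorem \ref{smooth}). Lastly, (\ref{slice}) can diverge for all $t\ne0$ with $0\le V\in L^1(\R^3)$ (Theorem \ref{trotter}). The last two examples rest on a complementary fact: a phase of $2\pi$ is invisible for real parameters, although it is strongly damped after complex scaling.

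Section 2 collects what we need about the complex-scaled integral and about strings. In Section 3 we build a potential from a given spectral measure and determine the boundary behaviour of its Wiener integral. Section 4 contains the results on exceptional masses, and Section 5 deals with time slicing.

\section{Complex Scaling and Strings}

We write $\C_+=\{\Im z>0\}$ and always put $\la=2m$. The norm of $L^2(\R^d)$ is $\|\cdot\|$. A \emph{potential} is a continuous function $V:\R^d\setminus F\to\R$, where $F$ is a closed set of capacity zero. This means that Brownian motion started outside $F$ almost surely never meets $F$. Such a set is Lebesgue null.

\subsection{The Wiener Integral with Complex Mass}

The first lemma is essentially contained in \cite{Nel64}. We include the short argument.

\begin{lem}\label{nelson}
There are strongly continuous contraction semigroups $U_m(t)$, $m\in\C_+$, holomorphic in $m$ and given by (\ref{FK}) for imaginary $m$. They satisfy $U_m(t)^*f=\overline{U_m(t)\bar f}$. Let
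\[ R_m=\int_0^\infty e^{-t}U_m(t)\,dt . \]
For $f\in L^2$ the function $u=R_mf$ lies in $H^1(\R^d)$, satisfies $\|u\|\le\|f\|$, and solves
\begin{equation}\label{res}
-\Delta u+\la(V-i)u=-i\la f\quad\text{on }\R^d\setminus F .
\end{equation}
Moreover,
\begin{equation}\label{range}
R_m\big(\vi-i\la^{-1}\Delta\vi+iV\vi\big)=\vi,\qquad \vi\in C_c^\infty(\R^d\setminus F).
\end{equation}
\end{lem}

\begin{proof}
Let $V_n=\max(-n,\min(V,n))$. Since $\Re(i/\la)>0$, the operator $i\la^{-1}\Delta-iV_n$ generates a contraction semigroup $U^{(n)}_m(t)$. It is holomorphic in $m$ by the Dyson series. For imaginary $m$ it is given by the Feynman-Kac formula (\ref{FK}) with $V_n$ in place of $V$.

Almost every path started outside $F$ stays in a compact subset of $\R^d\setminus F$ up to time $t$. So the exponential is eventually independent of $n$, and it has modulus one. Dominated convergence gives strong convergence of $U^{(n)}_m(t)$ for imaginary $m$, and Vitali's theorem extends this to $\C_+$. The semigroup law, the norm bound and the formula for the adjoint pass to the limit.

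For $\vi\in C_c^\infty(\R^d\setminus F)$ we have $\|U^{(n)}_m(t)\vi-\vi\|\le C_{\vi,m}t$, which gives strong continuity. Also (\ref{range}) holds for $V_n$ once $n$ is large. Finally, $u_n=R^{(n)}_mf$ satisfies
\[ \|u_n\|^2+\Re(i/\la)\|\nabla u_n\|^2=\Re\langle u_n,f\rangle . \]
Hence $(u_n)$ is bounded in $H^1$, and (\ref{res}) follows in the limit.
\end{proof}

\subsection{Boundary Values}

\begin{defi}
A mass $m>0$ is \emph{exceptional} for $V$ if the strong limit (\ref{limit}) fails to exist for some $t>0$. The set of exceptional masses is denoted by $\cE(V)$.
\end{defi}

\begin{lem}\label{TK}
Let $m_k\in\C_+$ converge to $m>0$, and suppose that $R_{m_k}\to R$ strongly. Then $U_{m_k}(t)$ converges strongly for all $t\ge0$ to a strongly continuous contraction semigroup whose resolvent at $1$ is $R$. In particular, $m\notin\cE(V)$ if and only if $R_{m+i\ep}$ converges strongly as $\ep\downarrow0$.
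\end{lem}

\begin{proof}
By (\ref{range}) the range of $R$ contains the dense set $C_c^\infty(\R^d\setminus F)$. The first claim is then the Trotter-Kato theorem \cite[Theorem III.4.9]{EN00}. Conversely, convergence of the semigroups implies convergence of the resolvents by dominated convergence.
\end{proof}

Recall that a $G_{\delta\si}$ set is a countable union of countable intersections of open sets.

\begin{prop}\label{necessary}
For every potential, $\cE(V)$ is a $G_{\delta\si}$ set of Lebesgue measure zero.
\end{prop}

\begin{proof}
Let $(f_j)$ be dense in $L^2$. By Lemma \ref{TK},
\[ \cE(V)=\bigcup_{j,k}\ \bigcap_n\ \bigcup_{0<\ep,\ep'<1/n}\big\{m>0:\|(R_{m+i\ep}-R_{m+i\ep'})f_j\|>1/k\big\}, \]
and the sets in braces are open. Each function $m\mapsto R_mf_j$ is bounded and holomorphic on $\C_+$ with values in a Hilbert space. By Fatou's theorem for such functions \cite[Section V.2]{SF70} it has boundary values in norm almost everywhere.
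\end{proof}

\begin{rem}\label{tensor}
Suppose that $V$ depends only on the first $d'$ coordinates. Then $U_m(t)$ is the tensor product of the semigroup on $\R^{d'}$ with a free semigroup. The free factor converges strongly to a unitary operator at every $m>0$. Therefore $\cE(V)$ is the same in dimensions $d'$ and $d$.
\end{rem}

\begin{rem}\label{homog}
If $V$ is homogeneous of degree $\kappa\ne-2$, then $\cE(V)$ is empty. Indeed, dilation by $\rho>0$ conjugates $U_m(t)$ to $U_{\rho^{-2-\kappa}m}(\rho^{-\kappa}t)$. So the null set $\cE(V)$ is invariant under multiplication by all positive numbers.
\end{rem}

\subsection{Stieltjes Strings}

We call a probability measure $\si$ on $[0,\infty)$ \emph{admissible} if it has infinite support, $\si(\{0\})>0$, and $\int e^{t^2/2}\,d\si(t)<\infty$. We write
\[ q(\la)=\int\frac{d\si(t)}{t-\la},\qquad\la\in\C_+ . \]
The next lemma is a version of the correspondence of Stieltjes and Krein between measures and strings, see \cite{KK74}.

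\begin{lem}\label{string}
For admissible $\si$ there are points $0=s_0<s_1<\cdots\to\infty$ and masses $\mu_n>0$ with $\sum_n\mu_n<\infty$ such that the following holds for all $\la\in\C_+$. Let $\psi$ be continuous, affine between the points $s_n$, and such that
\begin{equation}\label{jump}
\psi'(s_n+)-\psi'(s_n-)=-\la\mu_n\psi(s_n),\qquad n\ge0 .
\end{equation}
If $\psi(0)=q(\la)$ and $\psi'(0-)=-1$, then $\psi'\in L^2(0,\infty)$.
\end{lem}

\begin{proof}
Let $P_n$ be the orthonormal polynomials of $\si$, with
\[ tP_n=a_nP_{n+1}+b_nP_n+a_{n-1}P_{n-1},\qquad a_n>0,\quad a_{-1}=0 . \]
Their zeros are positive, so $\pi_n=(-1)^nP_n(0)>0$. Put
\[ \mu_n=\pi_n^2,\qquad l_n=(a_n\pi_n\pi_{n+1})^{-1},\qquad s_{n+1}=s_n+l_n . \]
Bessel's inequality for $\1_{\{0\}}$ gives $\sum_n\mu_n\le1/\si(\{0\})$. In particular $l_n\ge\si(\{0\})/a_n$. The product $a_0\cdots a_{n-1}$ is the least norm of a monic polynomial of degree $n$, so it is at most $(\int t^{2n}d\si)^{1/2}\le(C\sqrt n)^n$. The inequality between the harmonic and geometric means gives $\sum_{j<n}a_j^{-1}\ge\sqrt n/C$. Hence $s_n\to\infty$.

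For $g\in L^2(\si)$ let $y_n[g]=P_n(0)^{-1}\int P_ng\,d\si$. The recurrence at $t=0$ reads $b_n\mu_n=l_n^{-1}+l_{n-1}^{-1}$. If also $tg\in L^2(\si)$, we obtain
\begin{equation}\label{jacobi}
\mu_n\,y_n[tg]=\frac{y_n[g]-y_{n+1}[g]}{l_n}+\frac{y_n[g]-y_{n-1}[g]}{l_{n-1}} ,
\end{equation}
where terms containing $l_{-1}$ are omitted. Take $g=(t-\la)^{-1}$. Then $tg=\la g+1$, $y_n[1]=\delta_{n0}$ and $y_0[g]=q(\la)$. Comparing (\ref{jacobi}) with (\ref{jump}) shows that $y_n[g]=\psi(s_n)$.

For a polynomial $p$, summation by parts in (\ref{jacobi}) gives
\[ \sum_n l_n^{-1}\big|y_{n+1}[p]-y_n[p]\big|^2=\int t|p|^2\,d\si . \]
Polynomials are dense in $L^2((1+t)\si)$ because this measure has an exponential moment. Letting $p\to g$ and using Fatou's lemma, we get $\int_0^\infty|\psi'|^2\le\int t|g|^2d\si<\infty$.
\end{proof}

\section{Local Time Interactions on Shrinking Circles}

Fix an admissible $\si$ and its string. Choose $\delta_n\in(0,1)$ such that the intervals $I_n=[s_n-\delta_n,s_n+\delta_n]$ are disjoint and $\sum_n\delta_ne^{2s_n}<\infty$. Choose $0\le w_n\in C_c^\infty(I_n)$ with $\int w_n=\mu_n$, and set
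\begin{equation}\label{pot}
w=\sum_nw_n,\qquad V(x)=-|x|^{-2}\,w(-\log|x|),\qquad x\in\R^2\setminus\{0\}.
\end{equation}
This potential is radial, non-positive, compactly supported and smooth off the origin. It is integrable, with $\int|V|=2\pi\sum_n\mu_n$. The logarithmic variable is familiar from eigenvalue estimates in the plane, see \cite{BL96}.

With $s=-\log|x|$, a radial function has $\|u\|^2=2\pi\int|u|^2e^{-2s}ds$ and $\|\nabla u\|^2=2\pi\int|u'|^2ds$. For radial functions (\ref{res}) becomes
\begin{equation}\label{ode}
-u''-\la(w+ie^{-2s})u=g,\qquad g=-i\la e^{-2s}f .
\end{equation}
We first compare the homogeneous equation with the string, by Levinson's method of asymptotic integration. Neither the smoothing of the point masses nor the term $ie^{-2s}$ changes the boundary condition at the origin.

\begin{lem}\label{levinson}
For $v\in\C^2$ and $\la\in\C$ there is a solution $u_v(\cdot,\la)$ of (\ref{ode}) with $g=0$, linear and injective in $v$ and entire in $\la$, with these properties.
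\begin{itemize}
\item[(a)] $|u_v(s,\la)|\le C|v|e^{s/10}$ for $s\ge0$, locally uniformly in $\la$.
\item[(b)] For $\la\in\C_+$, a solution of the homogeneous equation has $u'\in L^2(0,\infty)$ if and only if it is a multiple of $u_v$ with $v=(q(\la),-1)$.
\item[(c)] For real $\la$, $\Im(\bar u_vu_v')\to\Im(\bar v_1v_2)$ as $s\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Y(s,\la)$ be the matrix that maps $(\psi(0),\psi'(0-))$ to $(\psi(s),\psi'(s))$ for solutions of (\ref{jump}). It is entire in $\la$ and has determinant one. Between the points $s_n$ the quantity $|\psi|/10+|\psi'|$ grows at rate at most $1/10$. At $s_n$ it is multiplied by at most $1+10|\la|\mu_n$. Since $\sum_n\mu_n<\infty$,
\begin{equation}\label{growth}
\|Y(s,\la)\|+\|Y(s,\la)^{-1}\|\le Ce^{s/10},\qquad s\ge0,
\end{equation}
locally uniformly in $\la$.

Let $D(s)=\int_{-\infty}^sw-\sum_{s_n\le s}\mu_n$. This function is bounded and vanishes outside $\bigcup_nI_n$, so $\int|D|e^{2s}ds<\infty$. For a solution $u$ put $p=u'+\la Du$. Then $p$ jumps by $-\la\mu_nu(s_n)$ at $s_n$, and elsewhere
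\[ \begin{pmatrix}u\\p\end{pmatrix}'=\left[\begin{pmatrix}0&1\\0&0\end{pmatrix}+P\right]\begin{pmatrix}u\\p\end{pmatrix},\qquad
P=\begin{pmatrix}-\la D&0\\-i\la e^{-2s}-\la^2D^2&\la D\end{pmatrix}. \]
If we write $(u,p)^T=Yc$, then $c$ is continuous and $c'=Y^{-1}PYc$. By (\ref{growth}),
\[ \int_s^\infty\|Y^{-1}PY\|\le Ce^{-s},\qquad s\ge0 . \]
Iteration from $+\infty$ gives a unique solution with $c(\infty)=v$. It is entire in $\la$, and
\begin{equation}\label{asym}
(u,p)^T=Y(s,\la)\big(v+O(e^{-s})|v|\big).
\end{equation}
We call its first component $u_v$. Now (a) is immediate. For real $\la$ we have $\Im(\bar uu')=\Im(\bar up)$, and the real matrix $Y$ preserves this form. This proves (c).

Let $v=(q(\la),-1)$. By (\ref{asym}), $p=\psi'+O(e^{-s/2})$ with $\psi$ as in Lemma \ref{string}. By (a), $Du\in L^2(0,\infty)$. So $u'\in L^2(0,\infty)$. If two solutions $u_1,u_2$ have square-integrable derivatives, then $|u_j|\le C\sqrt s$ for $s\ge1$. Their constant Wronskian $\cW$ then satisfies $|\cW|s^{-1/2}\le C(|u_1'|+|u_2'|)\in L^2(1,\infty)$. Hence $\cW=0$, which completes (b).
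\end{proof}

The non-radial functions do not see the singularity.

\begin{lem}\label{nonradial}
Let $\mathcal H$ be the orthogonal complement of the radial functions in $L^2(\R^2)$. For every $m_0>0$ the restriction of $R_m$ to $\mathcal H$ converges in norm as $m\to m_0$. The limit is the resolvent of a unitary group.
\end{lem}

\begin{proof}
For $u\in H^1\cap\mathcal H$ let $k(s)=\int_0^{2\pi}|u|^2d\theta$. Since $u$ has mean zero on circles,
\[ k\le\int|\partial_\theta u|^2d\theta,\qquad |k'|\le\int\big(|\partial_\theta u|^2+|\partial_su|^2\big)d\theta . \]
Hence $\sup k\le\|\nabla u\|^2$. Splitting off finitely many $w_n$, we get
\[ \int|V||u|^2\le C_N\|u\|^2+\Big(\sum_{n>N}\mu_n\Big)\|\nabla u\|^2 . \]
So $V$ is infinitesimally form bounded on $\mathcal H$. The forms $\|\nabla u\|^2+\la\int V|u|^2$ on $H^1\cap\mathcal H$ define an entire family $L_\la$ of type (B), self-adjoint for real $\la$, see \cite[Section VII.4]{Kat76}. Thus $(L_\la-i\la)^{-1}$ is holomorphic near $(0,\infty)$.

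The operator $R_m$ commutes with rotations, and $C_c^\infty(\R^2\setminus\{0\})\cap\mathcal H$ is dense in $H^1\cap\mathcal H$. Therefore (\ref{res}) shows that $R_m=-i\la(L_\la-i\la)^{-1}$ on $\mathcal H$ for $\la\in\C_+$ near $(0,\infty)$.
\end{proof}

\begin{thm}\label{transfer}
Let $V$ be given by (\ref{pot}), let $m>0$, and let $\ep_k\downarrow0$ be such that $q(2m+2i\ep_k)\to q_*\in\C\cup\{\infty\}$. Then $R_{m+i\ep_k}$ converges strongly. The limit depends only on $m$ and $q_*$, and different values of $q_*$ give different limits. If $q_*$ is finite, the limiting semigroup is unitary if and only if $\Im q_*=0$.
\end{thm}

\begin{proof}
By Lemma \ref{nonradial} and the bound $\|R_m\|\le1$, it suffices to consider radial $f\in C_c^\infty(\R^2\setminus\{0\})$. Put $\la_0=2m$, $\la_k=\la_0+2i\ep_k$ and $u=R_{m+i\ep_k}f$. Choose multiples $v_k$ of $(q(\la_k),-1)$ that converge to $v_*$, where $v_*=(q_*,-1)$ for finite $q_*$ and $v_*=(1,0)$ otherwise.

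Let $u_+=u_{v_k}(\cdot,\la_k)$. Let $u_-$ be the homogeneous solution that equals the Macdonald function $K_0(\sqrt{-i\la}\,|x|)$ outside the support of $V$, where $\Re\sqrt{-i\la}>0$. Since $u\in H^1(\R^2)$, it is a multiple of $u_-$ near $s=-\infty$. By Lemma \ref{levinson}(b) it is a multiple of $u_+$ near $s=+\infty$. From $(u_\pm'u-u_\pm u')'=u_\pm g$ we obtain
\begin{equation}\label{green}
\cW\,u(s)=u_+(s)\int_{-\infty}^su_-g+u_-(s)\int_s^\infty u_+g,\qquad\cW=u_-'u_+-u_-u_+' .
\end{equation}

Let $k\to\infty$. Then $\cW$ tends to a limit $\cW_*$. The right-hand side of (\ref{green}) converges in $L^2(\R^2)$, by Lemma \ref{levinson}(a) and the exponential decay of $K_0$. For large $s$ its limit is $u_{v_*}(s,\la_0)\int u_-g$, which is not the zero function for suitable $f$. The bound $\|u\|\le\|f\|$ now forces $\cW_*\ne0$. Hence $R_{m+i\ep_k}f$ converges to some $u_*$, which depends only on $f$, $m$ and $q_*$. Near the origin
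\[ u_*=c\,u_{v_*}(\cdot,\la_0),\qquad c=\cW_*^{-1}\int u_-g , \]
and $c\neq0$ for suitable $f$. So the limit operator determines the line through $v_*$, and hence $q_*$.

Let $q_*$ be finite. We multiply (\ref{ode}) at $\la_0$ by $\bar u_*$, integrate, and take imaginary parts. Lemma \ref{levinson}(c) gives
\[ \Re\langle u_*,f\rangle-\|u_*\|^2=2\pi\la_0^{-1}|c|^2\Im q_* . \]
The left-hand side equals $-\Re\langle u_*,Au_*\rangle$, where $A$ is the generator of the limiting semigroup. Hence this semigroup is isometric if and only if $\Im q_*=0$. By Lemma \ref{nelson} its adjoint is its complex conjugate, so it is then unitary.
\end{proof}

\section{The Exceptional Masses of the Feynman Integral}

Theorem \ref{transfer}, Lemma \ref{TK} and the compactness of the Riemann sphere show that, for the potential (\ref{pot}),
\begin{equation}\label{exact}
\cE(V)=\{m>0:\ q(2m+i\ep)\text{ has no limit in }\C\cup\{\infty\}\text{ as }\ep\downarrow0\}.
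\end{equation}
It remains to choose $\si$. We use the following theorem of Kolesnikov \cite{Kol94}: \emph{every $G_{\delta\si}$ null subset of the unit circle is exactly the set of points at which some bounded holomorphic function on the disc has no radial limit.} By Lindel\"of's theorem, radial and non-tangential limits of such functions exist at the same points. So the statement carries over to vertical limits in $\C_+$.

Let $E\subset(0,\infty)$ be a $G_{\delta\si}$ null set. Take a bounded holomorphic function $h$ on $\C_+$ whose vertical limits fail to exist exactly on $2E$. After adding a constant we may assume $\Im h\ge1$. Define the admissible measure
\[ d\si(t)=c_0\Big(d\delta_0(t)+\pi^{-1}e^{-t^2}\,\Im h(t+i0)\,\1_{(0,\infty)}(t)\,dt\Big), \]
where $c_0$ is the normalizing constant.

The imaginary part of $q(\la)-c_0e^{-\la^2}h(\la)$ is a harmonic function that is bounded near each point of $(0,\infty)$. Its boundary values vanish almost everywhere on $(0,\infty)$, so it extends continuously by zero. By Schwarz reflection, $q-c_0e^{-\la^2}h$ is holomorphic across $(0,\infty)$. Thus $q$ is bounded near each point of $(0,\infty)$ and has a vertical limit exactly where $h$ has one. By (\ref{exact}), $\cE(V)=E$.

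For $m\in E$ the function $q$ has two different limit points at $2m$. Theorem \ref{transfer} and Lemma \ref{TK} then give two sequences $\ep_k\downarrow0$ along which $U_{m+i\ep_k}$ converges to two different strongly continuous semigroups. The set of times at which they differ is open. By the semigroup law it meets every interval $(0,\delta)$. Together with Proposition \ref{necessary} and Remark \ref{tensor}, this proves our main result.

\begin{thm}\label{main}
Let $d\ge2$ and $E\subset(0,\infty)$. There is a potential $V$ on $\R^d$ with $\cE(V)=E$ if and only if $E$ is a $G_{\delta\si}$ set of Lebesgue measure zero.

One can take $V$ to be a function of $(x_1,x_2)$ that, on $\R^2$, is radial, non-positive, integrable, compactly supported and smooth off the origin. For $m\in E$ the limit (\ref{limit}) then fails to exist even weakly, for all $t$ in an open set that accumulates at $0$.
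\end{thm}

Every null set is contained in a $G_\delta$ null set. Hence every null set of masses is exceptional for some potential. The same construction controls the loss of probability.

\begin{cor}\label{unitary}
For every measurable $A\subset(0,\infty)$ there is a potential of the form (\ref{pot}) such that, for almost every $m>0$, the semigroup (\ref{limit}) is unitary if and only if $m\in A$.
\end{cor}

\begin{proof}
Let $\si$ be the normalization of $\sum_{j\ge0}e^{-j^2}\delta_j+e^{-t^2}\1_{(0,\infty)\setminus2A}(t)\,dt$. Almost everywhere $q$ has a finite limit, and its imaginary part is $\pi$ times the density of the absolutely continuous part of $\si$. Apply Theorem \ref{transfer}.
\end{proof}

A local singularity is not necessary for an exceptional mass, and neither is $d\ge2$.

\begin{thm}\label{smooth}
For every $d\ge1$ and $m>0$ there is $V\in C^\infty(\R^d)$ with $m\in\cE(V)$.
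\end{thm}

\begin{proof}
By Remark \ref{tensor} we may take $d=1$. Put $\la_0=2m$. We construct $V=-W$ with $W\ge0$ smooth and $W=0$ on $(-\infty,0]$. For a non-zero solution of
\begin{equation}\label{line}
-y''=\la(W+i)y
\end{equation}
we call the point $(y(x):y'(x))$ of the Riemann sphere its \emph{class} at $x$.

\emph{Step 1: reduction.} Let $u_-(x)=e^{-i\sqrt{i\la}\,x}$ with $\Im\sqrt{i\la}>0$. Fix $f\in C_c^\infty(-1,0)$ with $\int u_-f\ne0$ at $\la=\la_0$, and let $u=R_{m+i\ep}f$. For $x\le-1$ the function $u$ is a multiple of $u_-$. Hence
\[ (u_-'u-u_-u')(0)=-i\la\int u_-f , \]
which has a non-zero limit as $\ep\downarrow0$. On $[0,\infty)$ the function $u$ solves (\ref{line}). If $m\notin\cE(V)$, then $u$ converges in $L^2(0,1)$. So $(u(0),u'(0))$ converges to a non-zero vector, and the class of $u$ at $0$ converges. We shall arrange that it does not.

Multiply (\ref{line}) by $\bar u/\la$, integrate from $x$ to infinity, and take imaginary parts. Since $u\in H^1$ and $\Im\la^{-1}<0$, we obtain
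\begin{equation}\label{flux}
\Im(\la^{-1}\bar uu')(x)\ge0,\qquad x\ge0 .
\end{equation}

\emph{Step 2: the background.} Let $W_0\ge0$ be smooth, zero for $x\le0$ and equal to $x^4$ for $x\ge1$. For $\la=\la_0$ the Liouville-Green theorem \cite[Chapter 6]{Olv74} gives solutions
\[ y_\pm(x)=x^{-1}e^{\pm i\sqrt{\la_0}\,x^3/3}(1+o(1)),\qquad x\to\infty . \]
Define $L_k$ by $2\sqrt{\la_0}L_k^3/3=k\pi$. The solution that vanishes at $L_k$ is proportional to $y_+-((-1)^k+o(1))y_-$. Its class $\zeta_k$ at $0$ therefore has two different limits, along even and along odd $k$.

\emph{Step 3: invisible walls.} We obtain $W_k$ from $W_{k-1}$ by a smooth change inside an interval $[L_k,L_k+\eta_k]\subset[L_k,L_{k+1})$. Let $M_k(x,\la)$ be the transfer matrix of $W_k$ from $0$ to $x$. Then $M_k(x,\la_0)=M_0(x,\la_0)C_k$ for $x\ge L_k+\eta_k$, where $\det C_k=1$. We claim that $W_k$ and $\la_k=\la_0+2i\ep_k$, $0<\ep_k<1/k$, can be chosen as follows.
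\begin{itemize}
\item[(i)] $\|C_k-C_{k-1}\|<2^{-k}$.
\item[(ii)] If a non-zero solution for $W_k$ and $\la_k$ satisfies (\ref{flux}) at $L_k+\eta_k$, then its class at $0$ is within chordal distance $1/k$ of $C_{k-1}^{-1}\zeta_k$.
\end{itemize}

First fix $\ep_k$ so small that $M_{k-1}(L_k,\la_k)^{-1}(0:1)$ is within $1/(2k)$ of $M_{k-1}(L_k,\la_0)^{-1}(0:1)=C_{k-1}^{-1}\zeta_k$. For a large integer $n$ put $\eta_k=1/n$, and let $W_k$ be the constant $(2\pi n^3)^2/\la_0$ on the interval. Write $\kappa=\sqrt{\la(W_k+i)}$ there, with $\Re\kappa>0$.

At $\la_0$ we have $\kappa\eta_k=2\pi n^2+O(n^{-4})$ and $\kappa=O(n^3)$. So the transfer matrix across the interval tends to the identity as $n\to\infty$. The same holds for $W_0$, and (i) follows for large $n$.

At $\la_k$ we have $\Im\kappa\,\eta_k\to\infty$, and $\arg(\kappa/\la_k)\to-\frac12\arg\la_k\in(-\pi/4,0)$. Condition (\ref{flux}) says that $z=y'/(i\kappa y)$ is infinite or satisfies $\Re(z\kappa/\la_k)\ge0$. So at the right endpoint $z$ stays away from $-1$, and $\Gamma=(1-z)/(1+z)$ is uniformly bounded. Since
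\[ \Gamma(L_k)=e^{2i\kappa\eta_k}\,\Gamma(L_k+\eta_k)\to0 , \]
the class at $L_k$ tends to $(0:1)$, uniformly over the solutions considered. This gives (ii) for large $n$.

Both conditions are open, and the classes allowed by (\ref{flux}) form a compact set. Hence they survive a smoothing of $W_k$ inside the interval that is small in $L^1$. This proves the claim.

Let $W=\lim W_k$, a smooth function. By (i), $C_k$ converges to an invertible matrix. By (ii) and Step 2, the class at $0$ of $R_{m+i\ep_k}f$ has two different limit points. Step 1 shows that $m\in\cE(V)$.
\end{proof}

\section{Divergence of the Time-Sliced Integral}

We now turn to (\ref{slice}). Here a repulsive spike of height almost $2\pi/h$ acts, at time step $h$, like an attractive well. We choose this well to be a resonant approximation of a point interaction, as in \cite[Chapter I.1]{AGHH88}. It then binds a state of size one although its support is tiny.

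\begin{thm}\label{trotter}
There is a compactly supported $V\ge0$ in $L^1(\R^3)$, smooth off the origin, such that for every $t\ne0$ the sequence $T_n(t)$ has no limit in the weak operator topology.
\end{thm}

\begin{proof}
Let $x_k=(2^{-k},0,0)$ and let $B_k$ be the ball around $x_k$ of radius $\rho_k\le2^{-k-3}$. We choose inductively
\[ 0\le V_k\in C_c^\infty(B_k),\qquad\|V_k\|_{L^1}\le\tfrac12\,4^{-k}, \]
and set $V=\sum_kV_k$ and $V_{<k}=\sum_{j<k}V_j$. Stage $k$ will also impose an upper bound on the total volume of the later balls. Let $G(x)=e^{-|x|}/(4\pi|x|)$, and fix $0\le\nu\in C_c^\infty(\{|x|<1/2\})$ with $\int\nu=1$. In Steps 1--3 we write $\rho=\rho_k$. Constants may depend on $k$ and $V_{<k}$, but not on $\rho$.

\emph{Step 1: a bound state.} Put $\nu_k=\rho^{-3}\nu((\cdot-x_k)/\rho)$ and
\[ \vi_k=(-\Delta+V_{<k}+1)^{-1}\nu_k=G*\nu_k-G*(V_{<k}\vi_k). \]
Then $0\le\vi_k\le G*\nu_k$. For $j<k$ the balls $B_j$ and $B_k$ have distance at least $2^{-j-2}$, so $\vi_k\le2^j$ on $B_j$. Since $\int G=1$,
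\begin{equation}\label{mass}
\int\vi_k=1-\int V_{<k}\vi_k\ge\tfrac12 .
\end{equation}

By interior elliptic regularity, all derivatives of $\vi_k$ are bounded on the support of $V_{<k}$, uniformly in $\rho$. Hence all derivatives of $G*(V_{<k}\vi_k)$ are bounded on $\R^3$. For small $\rho$ it follows that, on $B_k$,
\[ \vi_k\ge c\rho^{-1},\qquad|\partial^\alpha\vi_k|\le C_\alpha\rho^{-1-|\alpha|} . \]
The well $b=\nu_k/\vi_k\ge0$ is supported in $B_k$ and satisfies $|\partial^\alpha b|\le C_\alpha\rho^{-2-|\alpha|}$. With $\Psi=V_{<k}-b+1$ we have $(-\Delta+\Psi)\vi_k=0$.

\emph{Step 2: one time step.} Let $\Phi(s)=e^{is\Delta}e^{-is\Psi}\vi_k$. Then $\Phi'(0)=0$ and
\[ \Phi'''(s)=e^{is\Delta}\sum_{j=0}^3\binom3j(i\Delta)^j\big[(-i\Psi)^{3-j}e^{-is\Psi}\vi_k\big]. \]
Let $|s|\le\rho^2$. On $B_k$ each summand is $O(\rho^{-7})$. On the support of $V_{<k}$ it is bounded. Elsewhere $\Psi=1$ and $\Delta\vi_k=\vi_k$, so its modulus is at most $3\vi_k$. Hence $\|\Phi'''(s)\|\le C\rho^{-11/2}$. For $0<h\le\rho^2$ and $\chi=e^{ih\Psi/2}\vi_k$, Taylor's formula gives
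\begin{equation}\label{onestep}
\|e^{ih\Delta}e^{-ih\Psi}\chi-\chi\|=\|\Phi(h/2)-\Phi(-h/2)\|\le Ch^3\rho^{-11/2}.
\end{equation}

\emph{Step 3: the spike.} Put
\[ h_k=\rho^{14/5},\qquad\widetilde V_k=\frac{2\pi}{h_k}\1_{B_k}-b . \]
For small $\rho$ we have $\widetilde V_k\ge0$ and $\|\widetilde V_k\|_{L^1}\le C\rho^{1/5}\le\frac124^{-k}$. For $t\in[1/k,k]$ let $n=n_k(t)=\lceil t/h_k\rceil$ and $h=t/n$. Then $0\le1-h/h_k\le1/n$, and therefore
\[ \big|e^{-ih(V_{<k}+\widetilde V_k)}-e^{ih}e^{-ih\Psi}\big|\le\frac{2\pi}n\1_{B_k}. \]
Suppose that $V$ differs from $V_{<k}+\widetilde V_k$ only on a set $S$. Since $|\chi|=\vi_k$, (\ref{onestep}) yields
\[ \|e^{ih\Delta}e^{-ihV}\chi-e^{ih}\chi\|\le Ch^3\rho^{-11/2}+\frac{C\rho^{1/2}}n+2\|\1_S\vi_k\| . \]
We iterate this $n$ times and use $\|\chi-\vi_k\|\le C\rho^{4/5}$. The result is
\[ \|T_n(t)\vi_k-e^{it}\vi_k\|\le C\rho^{1/10}+2(k/h_k+1)\|\vi_k\|_\infty|S|^{1/2}. \]

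Now fix $\rho_k$ so small that the first term is at most $1/k$, that $h_k\le k^{-2}$, and that the volume bounds from earlier stages hold. Let $V_k$ be $\widetilde V_k$ times a cutoff function in $C_c^\infty(B_k)$ with values in $[0,1]$. Choose the cutoff equal to one outside a very thin shell, and require the later balls to have very small total volume. Then the second term is at most $1/k$ as well, so
\begin{equation}\label{bad}
\|T_{n_k(t)}(t)\vi_k-e^{it}\vi_k\|\le2/k,\qquad1/k\le t\le k .
\end{equation}

\emph{Step 4: a good subsequence.} Let $(f_j)$ be dense in $L^2$ and let $H_k=-\Delta+V_{<k+1}$. By Trotter's theorem for bounded potentials there is $N_k\ge k$ such that the product (\ref{slice}) for $V_{<k+1}$, with $n=N_k$, approximates $e^{-itH_k}f_j$ within $1/k$ for all $j\le k$ and $0\le t\le k$. The vectors obtained from these $f_j$ by at most $N_k$ time steps form a compact set. By telescoping, if the later balls have small enough total volume, then replacing $V_{<k+1}$ by $V$ changes the products by at most $1/k$. We add this requirement at stage $k$, which completes the induction.

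Let $H$ be the form sum of $-\Delta$ and $V$. By monotone convergence of forms \cite{Sim78}, $e^{-itH_k}\to e^{-itH}$ strongly. Hence $T_{N_k}(t)\to e^{-itH}$ strongly for all $t\ge0$.

\emph{Step 5: conclusion.} Suppose that $T_n(t)$ converges weakly for some $t>0$. By Step 4 the limit is $e^{-itH}$. All these operators are unitary, so $T_n(t)^*\to e^{itH}$ strongly.

The functions $\vi_k\le G*\nu_k$ are bounded in $L^2$ and have uniformly small tails in $L^1$. By (\ref{mass}) a subsequence converges weakly to some $\vi\ne0$. Since $n_k(t)\to\infty$, (\ref{bad}) gives $e^{-itH}\vi=e^{it}\vi$. The spectral measure of $\vi$ is then carried by a countable set, so $H$ has an eigenvalue.

This is impossible. The inequality $\langle u,Hu\rangle\ge\|\nabla u\|^2$ excludes eigenvalues $\le0$. An eigenfunction with positive eigenvalue vanishes outside a ball by Rellich's theorem. It then vanishes on the connected set $\R^3\setminus\{0\}$, where $V$ is smooth, by unique continuation, see \cite[Section XIII.13]{RS78}. The case $t<0$ follows by complex conjugation.
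\end{proof}

\section{Conclusion}

Complex scaling represents the Feynman integral as the boundary value of a bounded holomorphic function of the mass. Theorem \ref{main} shows that, for $d\ge2$, this function can fail to have boundary values on exactly the same sets as an arbitrary bounded holomorphic function. The potentials needed are mild: they are integrable in the plane and have a single singular point. By Remark \ref{homog}, arbitrarily strong homogeneous singularities of degree other than $-2$ produce no exceptional masses.

It is instructive to compare this with the attractive inverse square potential in three dimensions, studied in \cite{Nel64,Rad75}. There the evolution stops being unitary when the mass exceeds one critical value. Corollary \ref{unitary} shows that in general no such threshold exists. For $d=1$, and for smooth potentials, we have proved only that exceptional masses occur. We have not determined which sets they can form.

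Theorem \ref{trotter} is consistent with the convergence in mean proved in \cite{ENZ11}, because the bad indices $n_k(t)$ depend on $t$. It shows that this mode of convergence cannot be replaced by pointwise convergence of the full sequence, even for almost every $t$. For non-negative potentials on $\R^3$, time slicing thus always converges in $L^2_{\rm loc}$ and can diverge at all times in $L^1$. We do not know the critical exponent between these two classes.

\end{document}
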